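\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An Elementary Proof of the Theorem of Kato and Thatte\\ on Upper Ramification Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K. Kato and V. Thatte defined upper ramification groups for every Henselian valuation ring and determined them for cyclic extensions whose degree is the residue characteristic. We prove their theorem from the definitions, using only classical valuation theory. On the way we give a short proof of their theorem that the valuation ring of a finite Galois extension is a filtered union of complete intersections. We need neither Saito's ramification theory nor refined Swan conductors, and neither the defect nor the characteristic of the field leads to a case distinction.
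\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A brief summary.}

Let $K$ be a field with a non-trivial Henselian valuation of any rank. Write $\bar K$ for a separable closure, $A\subset\bar A$ for the two valuation rings, and $G=\Gal(\bar K/K)$. Kato and Thatte \cite{KT} attach a subgroup $G^I_{\log}\subset G$ to each nonzero proper ideal $I$ of $\bar A$ (see Section \ref{s:up}).

Suppose that the residue characteristic is $p>0$. Let $L/K$ be cyclic of degree $p$, with valuation ring $B$, and let $\sigma$ generate $\Gal(L/K)$. Consider the ideals
\[
\cJ=\cJ_{L/K}=\bigl(\sigma(x)/x-1 \mid x\in L^\times\bigr)\subset B,\qquad
\sH=\bigl(N_{L/K}(b)\mid b\in\cJ\bigr)\subset A .
\]
The second is Thatte's generalization of the Swan conductor. Our goal is the following.

\begin{thm}[{\cite[Theorem 1.1]{KT}}]\label{main}
For $L/K$ as above and every nonzero proper ideal $I$ of $\bar A$, the map $G^I_{\log}\to\Gal(L/K)$ is surjective exactly when $\sH\subset I\cap A$, and is trivial exactly when $I\cap A\subsetneq\sH$.
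\end{thm}

We also prove the structure theorem on which the theory of \cite{KT} rests. Here the residue characteristic is arbitrary.

\begin{thm}[{\cite[Theorem 6.2]{KT}}]\label{ci}
Every finite subset of the valuation ring of a finite Galois extension of $K$ lies in an $A$-subalgebra which is finite free and a complete intersection over $A$.
\end{thm}

\subsection{Relation with the work \cite{KT}.}

The proof in \cite{KT} is the only proof of Theorem \ref{main} known to us. We keep its plan: pass to a log smooth extension of $K$, exhaust valuation rings by towers of monogenic rings, and finish with a computation on a disc. Proposition \ref{amalg}, the tower in \ref{pftower} and the two estimates on discs in \ref{pfmain} follow \cite[2.9.1, 6.8.1, Propositions 7.4 and 9.1.1]{KT}. These steps are proved again here. We assume no result of \cite{KT}.

\subsection{Relation to other work on extensions of prime degree.}

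Theorem \ref{ci} reduces to prime degree. That case was studied by Gabber and Ramero \cite[6.3.13]{GR} in rank one, and by Thatte \cite{T1,T2} for Artin--Schreier and Kummer defect extensions.

Later treatments use the notion of a \emph{pure} extension. Cutkosky, Kuhlmann and Rzepka \cite[\S\S2--3]{CKR} handle defect extensions through approximation types and Kaplansky's lemmas; see also \cite{NS}. Novacoski \cite[Lemma 2.2]{N1} deduces purity in prime degree from the divisibility of the degrees in an Okutsu sequence. The passage from purity to generators in \ref{e1} is the one in these works; cf.\ \cite[Proposition 2.1]{N2}. We get purity itself from B\'ezout's identity and the classical device of summing conjugates (Lemma \ref{bezout}).

When the value group grows, \cite[\S6.6]{KT} and \cite[\S3]{CK} use convex subgroups and their archimedean quotients. In \ref{el} we modify the dichotomy of \cite[\S6.6]{KT} so that these are not needed.

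\subsection{Methodology.}

Three parts of the original proof are replaced.
\begin{itemize}
\item To pass from a Galois extension to a subextension, \cite{KT} uses Saito's theory \cite{Sa}, Noetherian approximation and Zariski's main theorem. We take the trace of a locally constant function (Lemma \ref{trace}).
\item To control log smooth base change, \cite{KT} uses logarithmic differentials, refined Swan conductors, the defectlessness of log smooth extensions, and a theorem which removes the ramification index. We use sums without cancellation (Proposition \ref{inv}) and adjoin one variable.
\item For Theorem \ref{ci}, \cite{KT} uses Thatte's work on Artin--Schreier and Kummer generators and a descent from $K(\zeta_p)$. We use Lemma \ref{bezout}.
\end{itemize}

\subsection{Outline.}

Sections \ref{s:lo} and \ref{s:ad} treat log smooth extensions and spaces of valuations. Section \ref{s:up} recalls the definition of $G^I_{\log}$. Section \ref{s:ci}, which does not depend on these three sections, proves Theorem \ref{ci}. Section \ref{s:main} proves Theorem \ref{main}.

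\subsection{Notation.}

Valuations are written multiplicatively as $|\cdot|$, and embeddings of fields respect them. For a valued field $F$, we write $\cO_F$ for its valuation ring and $F^h$ for its Henselization. Put $\Gamma=|\bar K^\times|$. What we prove for $K$ will also be applied to its Henselian extensions. We use the following classical facts \cite{En,EP}.
\begin{itemize}
\item[(V1)] The extensions of a valuation to a normal algebraic extension are conjugate, and their value groups are torsion over the original one. Over a Henselian field the extension is unique, so conjugate elements have equal values. The group $\Gamma$ is divisible.
\item[(V2)] $F^h$ has the same value group as $F$ and embeds over $F$ in every Henselian extension. If the valuation extends uniquely to a finite extension $E$ of $F$, then $\cO_{E^h}=\cO_E\otimes_{\cO_F}\cO_{F^h}$ \cite[18.6.8]{EGA}.
\item[(V3)] The inertia group of a finite Galois extension of $K$ is solvable, and the valuation ring of its fixed field is generated over $A$ by one element.
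\item[(V4)] A finite extension of $K$ is \emph{tame} if its ramification index $e$ is invertible in $A$, its residue extension is separable of some degree $f$, and its degree is $ef$. This holds if and only if it is separable and is fixed by all $\tau\in G$ with $|\tau x-x|<|x|$ for every $x\in\bar K^\times$. Hence, if $K'/K$ is tame and $F\supset K$ is Henselian, then $FK'/F$ is tame.
\end{itemize}

\section{Log smooth extensions}\label{s:lo}

\subsection{Definitions.}

Let $\gamma_1,\dots,\gamma_n$ be elements of a totally ordered abelian group containing $\Gamma$. The rule
\[
\Bigl|\sum_m c_m\theta^m\Bigr|=\max_m|c_m|\gamma^m
\]
defines the \emph{monomial valuation} on the rational function field $K(\theta)=K(\theta_1,\dots,\theta_n)$. We call $K(\theta)^h/K$ an extension \emph{of rational type}. (In \cite[\S\S2.1--2.2]{KT} the same data are recorded by the monoid of all monomials $c\theta^m$ of value $\le1$, where $c\in K^\times$ and $m\in\Z^n$.) An extension is \emph{log smooth} if it is a finite tower of tame extensions and extensions of rational type.

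\subsection{A common extension.}

\begin{prop}\label{amalg}
Any finitely many log smooth extensions of $K$ embed over $K$ in a single one.
\end{prop}

\begin{proof}
It suffices to show that if $K'/K$ is log smooth and $F\supset K$ is Henselian, then $K'$ embeds over $K$ in a log smooth extension of $F$. By induction we may assume that the tower for $K'/K$ has one step. If this step is tame, use (V4).

Let $K'=K(\theta)^h$. The divisible hulls of $|K'^\times|$ and $|F^\times|$ embed over $\Gamma$ in one totally ordered group. Indeed, their pushout over $\Gamma$ is torsion free and is partially ordered by the product of the two positive cones, and such an order extends to a total one. So we can give $F(\theta)$ the monomial valuation with the same $\gamma_i$. By (V2), $K'$ embeds in $F(\theta)^h$.
\end{proof}

\subsection{Invariance of $\cJ$.}

\begin{prop}\label{inv}
Let $L/K$ be as in Theorem \ref{main}, with $\cJ\ne B$. Let $K'/K$ be log smooth, $L'=LK'$ and $B'=\cO_{L'}$. Then $[L':K']=p$ and $\cJ_{L'/K'}=\cJ B'$.
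\end{prop}

\begin{proof}
Again it suffices to treat one step. Once the degree is known, $\sigma$ extends to a generator of $\Gal(L'/K')$, and we must show that the group
\[
W=\{x\in L'^\times\mid \sigma(x)/x\equiv1 \bmod \cJ B'\}
\]
is all of $L'^\times$. It contains $L^\times$ and $K'^\times$. Since $\sigma-1$ is additive,
\begin{equation}\label{sum}
x=\textstyle\sum_i x_i\neq0,\quad x_i\in W,\quad |x_i|\le|x|\ \text{ for all } i\qquad\Longrightarrow\qquad x\in W .
\end{equation}

\emph{Tame case.} Let $k,k',l$ be the residue fields of $K,K',L$. As $\cJ\neq B$, we have $|N_{L/K}(x)-x^p|<|x|^p$ for $x\in L^\times$. So $p$ kills $|L^\times|/|K^\times|$, and $l/k$ is purely inseparable. Choose $e_i\in K'$ representing $|K'^\times|/|K^\times|$, and $u_j\in\cO_{K'}$ lifting a basis of $k'/k$. By tameness, the $|e_i|$ stay distinct modulo $|L^\times|$ and the residues of the $u_j$ stay linearly independent over $l$. Therefore
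\[
\Bigl|\sum x_{ij}e_iu_j\Bigr|=\max|x_{ij}e_iu_j|\qquad(x_{ij}\in L).
\]
The $[K':K]$ elements $e_iu_j$ thus form an $L$-basis of $L'$. This gives the degree, and (\ref{sum}) gives $W=L'^\times$.

\emph{Rational type.} Let $K'=K(\theta)^h$. The monomial valuation on $L(\theta)$ is $\sigma$-invariant, so by (V1) it is the only extension of the valuation of $K(\theta)$. By (V2), $L'=L(\theta)^h$ has degree $p$ over $K'$, and $B'$ is spanned over $\cO_{K'}$ by $\cO_{L(\theta)}$. By (\ref{sum}), $W$ contains every nonzero polynomial over $L$, hence $L(\theta)^\times$. By (\ref{sum}) again, it contains $B'^\times$. Finally $L'^\times=L(\theta)^\times B'^\times$, because the value groups agree.
\end{proof}

\section{Spaces of valuations}\label{s:ad}

\subsection{The unit disc $D^n$ and the space $X(T,I)$.}

We use the disc of \cite[\S3.2]{KT} in its description by valuations. A point $z\in D^n$ is an equivalence class of valuations $h\mapsto|h|(z)$ on $\bar K[y_1,\dots,y_n]$, possibly vanishing on a nonzero prime ideal, which extend the valuation of $\bar K$, satisfy $|y_i|(z)\le1$, and have the property:
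\begin{equation}\label{cof}
\text{every nonzero value is bounded below by an element of $\Gamma$.}
\end{equation}
The sets $\{|g|\le|h|\ne0\}$ generate the topology. An element $\alpha\in\bar A^n$ is viewed as the point $h\mapsto|h(\alpha)|$. For a finite set $T\subset A[y_1,\dots,y_n]$ and a nonzero proper ideal $I$ of $\bar A$, put
\[
X_K(T,I)=\{z\in D^n\mid\text{for each $t\in T$ there is $a\in I$ with } |t|(z)\le|a|\}.
\]
We omit $K$ when it is clear. Over a Henselian extension $F$ with separable closure $\bar F\supset\bar K$, we write $I$ again for $I\cO_{\bar F}$.

\begin{lem}\label{funct}
Let $g$ be an $n$-tuple and $T'$ a finite set in $\cO_F[y_1,\dots,y_m]$. Suppose that $t(g)$ lies in the ideal $(T')$ for all $t\in T$. Then there is a continuous map $X_F(T',I)\to X_K(T,I)$ which sends a point $\alpha\in\cO_{\bar F}^m$ of its source to $g(\alpha)$ whenever $g(\alpha)\in\bar A^n$.
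\end{lem}

\begin{proof}
For a point $z$ of the source, $h\mapsto|h(g)|(z)$ is a valuation on $\bar K[y_1,\dots,y_n]$, and each of its values is bounded above by an element of $\Gamma$. So it remains a valuation if we replace by $0$ all values smaller than every element of $\Gamma$ (the usual truncation, cf.\ \cite{HK}). The result lies in $X_K(T,I)$. The inverse image of $\{|h'|\le|h|\neq0\}$ is the union over $a\in\bar K^\times$ of the open sets $\{|h'(g)|\le|h(g)|,\ |a|\le|h(g)|\}$.
\end{proof}

\subsection{Traces of locally constant functions.}

Let $T$ be as above, and let $f\in A[y_1,\dots,y_{n+1}]$ be monic of degree $d\ge1$ in $y_{n+1}$. A point $z\in X(T,I)$ has the form $h\mapsto|h(\alpha)|$, where $\alpha\in\cO_\Omega^n$ and $\Omega$ is a valued algebraic closure of $\bar K(\alpha)$. Let $\beta_1,\dots,\beta_d\in\cO_\Omega$ be the roots of $f(\alpha,\cdot)$, with multiplicities. By (V1), the tuples $(\alpha,\beta_j)$ define points $z_1,\dots,z_d$ of $X(T\cup\{f\},I)$ which, up to order, depend only on $z$.

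The next lemma is a form of the familiar openness of finite flat maps. We prove it directly.

\begin{lem}\label{trace}
If $c:X(T\cup\{f\},I)\to\Z$ is locally constant, then so is the function $\Tr c:z\mapsto\sum_jc(z_j)$ on $X(T,I)$.
\end{lem}

\begin{proof}
Fix $z$. For each $j$, choose finitely many conditions $|g|\le|h|\neq0$ defining a neighborhood of $z_j$ on which $c$ is constant. Read all of them as conditions on $(\alpha,\beta)=(\alpha,\beta_1,\dots,\beta_d)$, and let $h_0$ be the product of their denominators $h$. Together they take the form $|h_k(\alpha,\beta)|\le|h_0(\alpha,\beta)|\neq0$ for $1\le k<m$, with polynomials $h_k$ over $\bar K$. By (\ref{cof}) for the $z_j$, there is a constant $h_m\in\bar K^\times$ such that, at $z$,
\begin{equation}\label{ineq}
|h_k(\alpha,\beta)|\le|h_0(\alpha,\beta)|\qquad(1\le k\le m).
\end{equation}
Let $U\subset X(T,I)$ be the set of points at which (\ref{ineq}) holds for some ordering of the roots. Then $z\in U$, and $\Tr c$ is constant on $U$. We show that $U$ is open.

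At an arbitrary point of $X(T,I)$, form the polynomial in new variables $t_0,\dots,t_m$
\[
\prod_{\pi\in\mathfrak S_d}\ \sum_{k=0}^m h_k(\alpha,\beta_{\pi(1)},\dots,\beta_{\pi(d)})\,t_k=\sum_\mu P_\mu(\alpha)\,t^\mu .
\]
By the theorem on symmetric polynomials, we may take $P_\mu\in\bar K[y_1,\dots,y_n]$ independent of the point. Each linear factor is nonzero, since $h_m\ne0$. Divide each by a coefficient of largest value and reduce modulo the maximal ideal of $\cO_\Omega$. The point lies in $U$ exactly when some reduced factor involves $t_0$, that is, when the nonzero product of the reduced factors involves $t_0$. Hence
\[
U=\bigcup_{\mu_0>0}\ \bigcap_\nu\ \{|P_\nu|\le|P_\mu|\neq0\},
\]
which is open.
\end{proof}

\subsection{Points of a disc cannot be separated.}

We need the following consequence of the well-known connectedness of discs, and include a proof valid in any rank.

\begin{lem}\label{disc}
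Let $\alpha\ne\alpha'$ lie in $\bar A$ and put $\delta=|\alpha-\alpha'|$. A locally constant function $c$ on $\{|y-\alpha|\le\delta\}\subset D^1$ satisfies $c(\alpha)=c(\alpha')$.
\end{lem}

\begin{proof}
For $r\le\delta$ let $\eta_r$ be the valuation $g=\sum g_i(y-\alpha)^i\mapsto\max|g_i|r^i$, so that $\eta_0=\alpha$. The point $\eta_\delta$ is unchanged when $\alpha'$ replaces $\alpha$. So it suffices to show that $c(\eta_\delta)=c(\alpha)$.

Suppose that a condition $|g|\le|h|\ne0$ holds at $\eta_\rho$, and choose $j$ with $|h_j|\rho^j$ maximal. The inequalities $|g_i|r^i\le|h_j|r^j$ hold for $r=\rho$, and together they imply the condition at $\eta_r$. As $\Gamma$ is divisible, each of them is either always true or bounds $r$, weakly, from above or from below by an element of $\Gamma$. For $\rho=0$ we have $j=0$, and only upper bounds occur.

Let $E$ be the set of $r\le\delta$ in $\Gamma$ such that $c(\eta_{r'})=c(\alpha)$ for all $r'\le r$ in $\Gamma$. It is nonempty by the case $\rho=0$. Suppose that $\delta\notin E$. Take $\rho$ in a larger ordered group with $E<\rho<\Gamma\smallsetminus E$. Then $\eta_\rho$ is a point of the disc. By the preceding paragraph, $c(\eta_r)$ is constant on an interval $[r_1,r_2]$ with $r_1\in E$, $r_2\in\Gamma\smallsetminus E$ and $r_2\le\delta$. This forces $r_2\in E$, a contradiction.
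\end{proof}

\section{Upper ramification groups}\label{s:up}

We recall the definitions of \cite[\S4]{KT}. Let $M/K$ be finite Galois. A \emph{pre-presentation} $(S,T)$ consists of a finite subset $S$ of $\cO_M$, listed as an $n$-tuple, and a finite set $T\subset A[y_1,\dots,y_n]$ of polynomials vanishing at $S$. The triple $(S,T,I)$ \emph{separates} $M/K$ if there is a locally constant map
\[
X(T,I)\to\Gal(M/K)\quad\text{with}\quad \tau(S)\mapsto\tau\quad\text{for all }\tau\in\Gal(M/K).
\]
The ramification of $M/K$ is \emph{logarithmically bounded by $I$} if, for some log smooth $K'/K$, some triple $(S,T,I)$ over $K'$ separates $MK'/K'$. Finally, $G^I_{\log}$ is the subgroup of $G$ fixing all such $M\subset\bar K$.

\section{Filtered unions of complete intersections}\label{s:ci}

In this section the residue characteristic is arbitrary. We prove two statements. The first is \cite[Theorem 6.1]{KT} when the extension is Galois, and the second refines Theorem \ref{ci}.

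\begin{thm}\label{prime}
Let $L/K$ have prime degree $\ell$, and put $B=\cO_L$. Every finite set $S\subset B$ lies in $A[s]$ for some $s\in B$.
\end{thm}
\noindent(Proof in \ref{e1} and \ref{el}.)

\begin{thm}\label{tower}
Let $M/K$ be finite Galois, $L/K$ a subextension of degree $1$ or of prime degree, and $S\subset\cO_M$ a finite set. There are $s_1,\dots,s_n\in\cO_M$ and polynomials $f_i\in A[y_1,\dots,y_i]$, monic in $y_i$, such that:
\begin{enumerate}
\item[\rm(i)] $L=K(s_1)$ and $M=K(s_1,\dots,s_n)$;
\item[\rm(ii)] $f_i(s_1,\dots,s_{i-1},\cdot)$ is the minimal polynomial of $s_i$ over $K(s_1,\dots,s_{i-1})$;
\item[\rm(iii)] $S\subset A[s_1,\dots,s_n]\cong A[y_1,\dots,y_n]/(f_1,\dots,f_n)$.
\end{enumerate}
\end{thm}
\noindent(Proof in \ref{pftower}.)

\subsection{Elements of coprime degrees.}

\begin{lem}\label{bezout}
If $\alpha$ and $\beta$ are algebraic over $K$ of coprime degrees, then there is $a\in K$ with $|\alpha-a|\le|\alpha-\beta|$.
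\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_n$ be the roots of the two minimal polynomials, with multiplicities. As $m$ and $n$ are coprime, the $\alpha_i$ are conjugate over $K(\beta)$ and the $\beta_j$ are conjugate over $K(\alpha)$. So all $|\alpha_i-\beta|$ and $|\alpha-\beta_j|$ equal $|\alpha-\beta|$, and hence $|\alpha-\alpha_i|\le|\alpha-\beta|$. Choose integers $u,v$ with $um+vn=1$, and put $a=u\sum\alpha_i+v\sum\beta_j\in K$. The claim follows from
\[
\alpha-a=u\sum_i(\alpha-\alpha_i)+v\sum_j(\alpha-\beta_j).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{prime} - Part I.}\label{e1}

Assume that $|L^\times|=|K^\times|$. This includes all defect extensions.

Let $L=K(\alpha)$, and write each nonzero element of $S$ as $g(\alpha)$ with $g\in K[Y]$ of degree less than $\ell$. The finitely many roots $\beta$ of these polynomials have degrees prime to $\ell$. Applying Lemma \ref{bezout} to each and keeping the closest approximation, we find one $a\in K$ with $|\alpha-a|\le|\alpha-\beta|$ for all of them.

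Choose $c\in K$ with $|c|=|\alpha-a|$, and put $s=(\alpha-a)/c\in B$. If $\lambda$ is the leading coefficient of $g$, then
\[
g(a+cY)=\lambda\prod_\beta\bigl(cY+(a-\beta)\bigr).
\]
Both $|c|$ and $|a-\beta|$ are at most $|\alpha-\beta|$. So every coefficient of $g(a+cY)$ has value at most $|\lambda|\prod|\alpha-\beta|=|g(\alpha)|\le1$, and therefore lies in $A$. Setting $Y=s$ gives $g(\alpha)\in A[s]$.

\subsection{Proof of Theorem \ref{prime} - Part II.}\label{el}

Now assume that the set $\Xi=\{t\in B\smallsetminus\{0\}\mid |t|\notin|K^\times|\}$ is nonempty. For $t\in\Xi$ we have $|t|^\ell=|N_{L/K}(t)|$, so $|t|$ has order $\ell$ modulo $|K^\times|$. Thus each $x\in L$ has an expansion whose nonzero terms have distinct values:
\begin{equation}\label{exp}
x=\sum_{i=0}^{\ell-1}c_it^i,\qquad c_i\in K,\quad |c_it^i|\le|x| .
\end{equation}

\emph{Case 1: every element of $\Xi$ is a product of two elements of $\Xi$.} By (\ref{exp}), $B$ is additively generated by $A\cup\Xi$, so we may assume that $\emptyset\neq S\subset\Xi$. Write an element of $S$ of largest value as a product of $\ell$ elements of $\Xi$, and let $t$ be a factor of largest value. Each $x\in S$ satisfies $|x|\le|t|^\ell$, so its coefficients in (\ref{exp}) lie in $A$. Hence $S\subset A[t]$.

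\emph{Case 2: some $t\in\Xi$ is not such a product.} Let $c\in K^\times$ and $2\le i<\ell$. The identity $t=(ct^i)(ct^{i-1})^{-1}$ shows that $ct^i\in B$ implies $ct^{i-1}\in B$, and so, by repetition, $ct\in B$. Expand the elements of $S$ by (\ref{exp}). Let $c$ have the largest value among $1$ and all their coefficients $c_i$ with $i\ge1$. Then $s=ct\in B$, and each term $c_it^i=(c_i/c^i)s^i$ lies in $A[s]$. \qed

\subsection{Proofs of Theorems \ref{tower} and \ref{ci}.}\label{pftower}

By (V3) there is a tower $K=L_0\subset L_1=L\subset L_2\subset\dots\subset L_n=M$ in which $L_2$ is the inertia field of $M/L$ and all later steps have prime degree. By (V3) and Theorem \ref{prime}, every finite subset of $\cO_{L_i}$ lies in a ring $\cO_{L_{i-1}}[s]$ with $s\in\cO_{L_i}$. Adding an integral primitive element to the subset ensures that $L_i=L_{i-1}(s)$.

Choose $s_n$ in this way for the set $S$. Let $S'\subset\cO_{L_{n-1}}$ consist of the coefficients of the minimal polynomial of $s_n$ and of polynomials in $s_n$ representing the elements of $S$. Choose $s_{n-1}$ for $S'$, and continue down the tower. Then $S\subset A[s_1,\dots,s_n]$, and the minimal polynomial of $s_i$ over $L_{i-1}$ has coefficients in $A[s_1,\dots,s_{i-1}]$. Lift it to a monic $f_i$. Division with remainder gives
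\[
A[s_1,\dots,s_i]\cong A[s_1,\dots,s_{i-1}][y_i]/\bigl(f_i(s_1,\dots,s_{i-1},y_i)\bigr),
\]
and Theorem \ref{tower} follows. Since $f_i$ is monic in $y_i$, the sequence $f_1,\dots,f_n$ is regular and the quotient is finite free over $A$. Taking $L=K$ gives Theorem \ref{ci}. \qed

\section{Proof of Theorem \ref{main}}\label{s:main}

\subsection{Preparation.}

The group $\Gal(L/K)$ has prime order, and the ideals of $A$ are totally ordered. So we have to show that $G^I_{\log}$ fixes $L$ if and only if $\sH\not\subset I$.

We use two remarks. First, $|N_{L/K}(b)|=|b|^p$ for $b\in L$. Second, in a cyclic extension of degree $p$ of Henselian fields, with generator $\sigma$, any two distinct conjugates of an element $s$ are at distance $|\sigma s-s|$. Indeed, a telescoping sum gives $|\sigma^is-s|\le|\sigma s-s|$, and for $0<i<p$ the element $\sigma$ is in turn a power of $\sigma^i$.

\subsection{The proof.}\label{pfmain}

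\subsubsection{The case $\sH\not\subset I$.}

Every element of $\cJ$ is a multiple of one of the given generators. So there is $x\in L^\times$ such that $b=\sigma(x)/x-1$ satisfies $b^p\notin I$. Take the extension of rational type $K'=K(\theta)^h$ in one variable with $|\theta|=|x|$. We show that $LK'/K'$ is separated by a triple $(S,T,I)$, and may assume that this extension has degree $p$.

The element $s=x/\theta$ is a unit, and its $p$ conjugates are at mutual distance $|b|$. Put $f=\prod_i(y-\sigma^is)$. At every point of $X_{K'}(\{f\},I)$ we have $|f|<|b|^p$, and hence $|y-\sigma^is|<|b|$ for exactly one $i$ modulo $p$. These $p$ conditions define closed sets which partition the space, so each of the sets is also open. The $i$-th set contains $\sigma^is$. Thus $(\{s\},\{f\},I)$ separates $LK'/K'$, and $G^I_{\log}$ fixes $L$.

\subsubsection{The case $\sH\subset I$.}

Since $I$ is proper, $\cJ\ne B$. Suppose that $G^I_{\log}$ fixes $L$. By Galois theory, $L\subset M_1\cdots M_r$ for finitely many extensions $M_j/K$ with ramification logarithmically bounded by $I$. Choose log smooth extensions $K_j/K$ and triples $(S_j,T_j,I)$ separating $M_jK_j/K_j$.

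By Proposition \ref{amalg}, the $K_j$ embed in one log smooth extension $F/K$. Extend these embeddings to the separable closures. The images of $M_j$ and $I$ do not depend on the choices, because $M_j$ and $I$ are stable under $G$. Put $L'=LF$ and $M=M_1\cdots M_rF$. By Proposition \ref{inv}, $[L':F]=p$. Apply Theorem \ref{tower} to $F\subset L'\subset M$ and $S=\bigcup_jS_j$. We get $s=(s_1,\dots,s_n)$ and $f_1,\dots,f_n$, with $L'=F(s_1)$. Put
\[
X_i=X_F(\{f_1,\dots,f_i\},I).
\]

\medskip\noindent\textbf{Claim 1.} There is a locally constant $c_n:X_n\to\Z$ such that, for $\tau\in\Gal(M/F)$, the value $c_n(\tau s)$ is $1$ if $\tau=1$ and is $0$ otherwise.

\smallskip\noindent\emph{Proof of Claim 1.} Write $S_j=g_j(s)$, with $g_j$ a tuple of polynomials over $\cO_F$. For $t\in T_j$ the polynomial $t(g_j)$ vanishes at $s$, so it lies in $(f_1,\dots,f_n)$. Lemma \ref{funct} and the separating property give locally constant maps
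\[
X_n\to X_{K_j}(T_j,I)\to\Gal(M_jK_j/K_j),\qquad \tau s\mapsto\tau(S_j)\mapsto\tau|_{M_jK_j}.
\]
Let $c_n$ be the characteristic function of the set on which all $r$ maps take the value $1$. It has the required values, since the $M_j$ generate $M$ over $F$.

\medskip\noindent\textbf{Claim 2.} There is a locally constant $c_1:X_1\to\Z$ with $c_1(s_1)=1$ and $c_1(\sigma s_1)=0$.

\smallskip\noindent\emph{Proof of Claim 2.} Define $c_i=\Tr c_{i+1}$ on $X_i$ for $i=n-1,\dots,1$. These functions are locally constant by Lemma \ref{trace}. For an $F$-embedding $\phi:F(s_1,\dots,s_i)\to M$, the roots of $f_{i+1}(\phi s_1,\dots,\phi s_i,\cdot)$ are simple, and they are the images of $s_{i+1}$ under the extensions of $\phi$ to $F(s_1,\dots,s_{i+1})$. Descending induction gives
\[
c_i(\phi s_1,\dots,\phi s_i)=\sum_{\tau\in\Gal(M/F)\text{ extending }\phi}c_n(\tau s).
\]
Take $i=1$ and use Claim 1.

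\medskip
Finally, put $\delta=|\sigma s_1-s_1|$. By Proposition \ref{inv}, $\delta\le|\sigma(s_1)/s_1-1|\le|b|$ for some $b\in\cJ$. The disc $\{|y_1-s_1|\le\delta\}$ contains all $p$ roots of $f_1$, so on this disc
\[
|f_1|\le\delta^p\le|N_{L/K}(b)|,\qquad\text{where } N_{L/K}(b)\in\sH\subset I .
\]
Hence the disc lies in $X_1$, and Lemma \ref{disc} gives $c_1(s_1)=c_1(\sigma s_1)$. This contradicts Claim 2. Therefore $G^I_{\log}$ does not fix $L$, and Theorem \ref{main} is proved. \qed

\end{document}
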